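\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,geometry}
\usepackage{thmtools,thm-restate}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{df}{Definition}[section]
\newtheorem{lemma}[df]{Lemma}
\newtheorem{prop}[df]{Proposition}
\newtheorem{corollary}[df]{Corollary}
\newtheorem{construction}[df]{Construction}
\newtheorem{example}[df]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sph}{\mathbb S}
\newcommand{\disk}{\mathbb D}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\X}{\mathcal X}
\newcommand{\free}{\mathcal F}
\newcommand{\two}{\underline 2}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Fin}{\mathrm{Fin}^G_*}
\newcommand{\Spc}{\mathcal S^G_*}
\newcommand{\Link}{\mathrm{Link}_G}
\newcommand{\arc}{\mathsf H}
\newcommand{\bH}{\mathbf H}
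\newcommand{\bM}{\mathbf M}
\DeclareMathOperator{\sr}{sr}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Functoriality of equivariant Khovanov homotopy types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the equivariant Khovanov spectra of periodic links, defined by Borodzik--Politarczyk--Silvero and by Stoffregen--Zhang, are functorial under equivariant cobordisms up to units of the Burnside ring. The cobordisms may meet the axis of symmetry. Paliga's equivalence between the two spectra becomes a natural isomorphism of functors. The proof expresses both spectra through the Hill--Hopkins--Ravenel norm of a spectral tangle invariant.
\end{abstract}

\maketitle

Khovanov's categorification of the Jones polynomial \cite{Kho00} is a functor: a link cobordism induces a map which, up to sign, depends only on its isotopy class \cite{Jac04,Kho06,BN05}. Lipshitz and Sarkar \cite{LS14} realized Khovanov homology as the cohomology of a spectrum, and Lawson, Lipshitz and Sarkar \cite{LLS22} lifted functoriality to that spectrum.

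For an \(m\)-periodic diagram \(D\), the spectrum has two genuine \(\Z_m\)-equivariant refinements. The first, \(\X_{BPS}(D)\), is built from a flow category \cite{BPS}, and the second, \(\X_{SZ}(D)\), from a Burnside functor \cite{SZ}. Each is an invariant of the periodic link up to equivalence, and Paliga \cite{Pal} constructed an equivalence \(\Psi\colon\X_{SZ}(D)\to\X_{BPS}(D)\). These results concern one link at a time and do not give invariants of cobordisms. The closest result that does is due to Jafarizadeh \cite{Jaf}, who proved functoriality up to sign for the chain complex underlying Politarczyk's equivariant Khovanov homology \cite{Pol}; see also \cite{BDMS} for movie moves of involutive links. However, an equivariant stable map is not determined by its underlying map and its effect on that complex, so \cite{LLS22} and \cite{Jaf} leave the case of equivariant spectra open.

We settle this case, and strengthen Paliga's theorem from an equivalence of objects to an equivalence of functors. Let \(G=\Z_m\), \(m\geq2\). Write \(\Link\) for the category of \(m\)-periodic diagrams and equivariant isotopy classes of oriented equivariant cobordisms in \(\R^3\times[0,1]\). Write \(h\Sp^G/A(G)^\times\) for the homotopy category of genuine \(G\)-spectra, with morphisms taken up to units of the Burnside ring \(A(G)\).

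\begin{theorem}\label{thm:main}
The equivariant Khovanov homotopy types extend to functors
\[\X_{SZ},\ \X_{BPS}\colon\Link\to h\Sp^G/A(G)^\times,\]
and \(\Psi\) is a natural isomorphism between them. On nonequivariant cohomology, a cobordism induces, up to sign, the Khovanov map of the same cobordism read backwards.
\end{theorem}

The group \(A(G)^\times\) is \(\{\pm1\}\) for odd \(m\) and has order four for even \(m\) \cite{Mat}. Cobordisms are allowed to meet the axis, as every equivariant slice disk does. Example~\ref{ex:tori} shows that the maps carry more information than the underlying stable maps and the maps on Borel cohomology. We treat only the even theory.

The paper is arranged as follows. Section~\ref{sec:prereq} collects facts about genuine spectra. Section~\ref{sec:burnside} defines a realization \(|F|_P\) of a Burnside functor with external action that involves no choices. Section~\ref{sec:equiv} identifies it with the realization by little boxes, proving

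\begin{restatable*}{theorem}{comparison}\label{thm:comparison}
Let \(G\) be any finite group, \(P\) a finite \(G\)-poset, and \(F\colon P\to\B\) a Burnside functor with external action. For every box refinement \(\tilde F\) modeled on \(V\) there is an equivalence of genuine \(G\)-spectra
\[\kappa\colon S^{-V}\wedge\Sigma^\infty\hocolim_P\tilde F\to|F|_P.\]
These equivalences commute up to homotopy with suspension of refinements, with the maps induced by equivariant maps of posets and by morphisms of Burnside functors, and with the product equivalences \eqref{eq:product}.
\end{restatable*}

Section~\ref{sec:tangles} constructs a spectral arc algebra \(\bH\) and tangle modules \(|M_T|\), after \cite{Kho02,LLS23}, in a form to which the norm \(N=N_e^G\) applies. This leads to the main technical result,

\begin{restatable*}{theorem}{gluing}\label{thm:gluing}
Let \(G\) be a finite group of rotations of \(S^2\), let \(\disk\subset S^2\) be a disk with disjoint translates, and let \(E\) be an invariant tangle diagram in their complement. Write \(E(T)\) for the diagram obtained by inserting a tangle \(T\) into every translate. There is a right \(N\bH\)-module \(|Y_E|\) in genuine \(G\)-spectra, together with equivalences
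\[|Y_E|\wedge_{N\bH}N|M_T|\simeq|F_{E(T)}|\]
which commute with the basic moves of Definition~\ref{df:basic}.
\end{restatable*}

Consequently a single nonequivariant homotopy of module maps yields a genuinely equivariant homotopy, and no fixed-point sets need to be examined. The nonequivariant homotopies come from the rigidity argument of \cite{Kho06,BN05}, in the spectral form introduced in \cite{LLS22}. In Section~\ref{sec:periodic} we deduce Theorem~\ref{thm:main}, first away from the axis and then in general.

\section{Prerequisites}\label{sec:prereq}
Until Section~\ref{sec:tangles}, \(G\) is an arbitrary finite group. Topological categories and \((2,1)\)-categories are regarded as \(\infty\)-categories.

\subsection{Correspondences and genuine spectra}
Let \(\B_G\) be the \((2,1)\)-category of finite \(G\)-sets, \(G\)-correspondences \(X\xleftarrow{s}C\xrightarrow{t}Y\), and equivariant isomorphisms of correspondences. For the trivial group this is the Burnside category \(\B\). Disjoint union is a biproduct, and the cartesian product is a symmetric monoidal structure. The category \(\Fin\) of finite pointed \(G\)-sets embeds in \(\B_G\) as the partially defined maps. There is a symmetric monoidal functor \(N\colon\B\to\B_G\) given by \(NX=\prod_{g\in G}X\).

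The \emph{matrix} of a correspondence lists the cardinalities of the fibers of \(C\to X\times Y\). If these are all \(0\) or \(1\), then \(C\) is a subset of \(X\times Y\), and we call it a \emph{relation}. A relation is determined by its matrix up to a unique isomorphism, in \(\B_G\) as well as in \(\B\).

Let \(\Spc\) and \(\Sp^G\) denote pointed \(G\)-spaces and genuine \(G\)-spectra. The norm \(N\colon\Sp\to\Sp^G\) of \cite{HHR} is symmetric monoidal and preserves sifted colimits. It takes \(S^1\) to \(S^\rho\), where \(\rho\) is the regular representation. Write \(\mathcal P_\Sigma\) for the free cocompletion under sifted colimits. We use the multiplicative form of the Guillou--May theorem \cite{GuM}.

\begin{prop}(\cite[Appendix A]{CMNN}, \cite[Section 9.2]{BH}, \cite[Theorem A]{CHLL})\label{prop:mackey}
There are symmetric monoidal functors \(\Sph[-]\colon\B_G\to\Sp^G\), preserving finite coproducts, such that:
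\begin{enumerate}[(a)]
\item the restriction to \(\Fin\) is the symmetric monoidal functor \(\Sigma^\infty\);
\item the induced functor \(\Sp\otimes\mathcal P_\Sigma(\B_G)\to\Sp^G\) is an equivalence;
\item \(N\Sph[-]\simeq\Sph[N-]\) as symmetric monoidal functors \(\B\to\Sp^G\).
\end{enumerate}
\end{prop}

\begin{lemma}\label{lem:unique}
Let \(p\colon\B_G\to\Sp^G\) be a \(\Fin\)-linear functor preserving finite coproducts. Any equivalence \(p(\mathrm{pt})\simeq\Sph\) extends to a linear equivalence \(p\simeq\Sph[-]\), uniquely up to contractible choice.
\end{lemma}
\begin{proof}
The functor \(\mathcal P_\Sigma\) is symmetric monoidal \cite[Section 4.8.1]{HA}, and \(\mathcal P_\Sigma(\Fin)\simeq\Spc\). Since the target is stable, Proposition~\ref{prop:mackey}(a),(b) identifies such functors \(p\) with colimit-preserving \(\Spc\)-linear endofunctors of \(\Sp^G\). Under this identification \(\Sph[-]\) is the identity.

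Now \(\Sp^G\) is obtained from \(\Spc\) by inverting \(S^\rho\) \cite[Appendix C]{GeM}. Hence restriction of scalars from presentable \(\Sp^G\)-modules to presentable \(\Spc\)-modules is fully faithful \cite[Proposition 2.9]{Rob}. So these endofunctors are uniquely \(\Sp^G\)-linear, and they are classified by their value on \(\Sph\).
\end{proof}

We write \(f\doteq f'\) if \(f\) is homotopic to a multiple of \(f'\) by a unit of \(A(G)=\pi_0^G\Sph\). Every automorphism of an invertible \(G\)-spectrum is such a unit. In particular, reordering or cancelling suspension coordinates has no effect up to \(\doteq\).

\subsection{Algebras and modules in \texorpdfstring{\((2,1)\)}{(2,1)}-categories}\label{sec:algebras}
In a monoidal \((2,1)\)-category, a nonunital associative algebra is specified by a multiplication and an associator satisfying the pentagon identity, and likewise for modules. Given a right module \(Y\) and a left module \(M\) over an algebra \(R\), the semisimplicial bar construction has terms \(Y\otimes R^{\otimes q}\otimes M\). An augmentation of it to an object \(F\) is specified by:
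\begin{itemize}
\item a morphism \(Y\otimes M\to F\);
\item an isomorphism between the two resulting morphisms \(Y\otimes R\otimes M\to F\), satisfying the pentagon identity on \(Y\otimes R\otimes R\otimes M\).
\end{itemize}
Higher coherences are automatic because the mapping spaces are \(1\)-types.

Units require no coherence. If some morphism from the monoidal unit to \(R\) is a two-sided unit up to homotopy, then \(R\) is a unital algebra in an essentially unique way. Its unital modules form the full subcategory of nonunital modules on which that morphism acts by a map homotopic to the identity \cite[Section 5.4.3]{HA}. Finally, relative tensor products of spectra are computed by the semisimplicial bar construction.

\section{Burnside functors}\label{sec:burnside}
An external action permutes the values of a Burnside functor, so the individual values are not \(G\)-sets. The terms of its Bousfield--Kan simplicial replacement are \(G\)-sets, and we use them to realize the functor.

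\subsection{External actions}
A poset is viewed as a category with an arrow \(u\to v\) when \(u\geq v\). We use Musyt's form of an external action, which is equivalent to that of \cite{SZ} by \cite[Section 6]{Pal}.

\begin{df}(\cite{Mus})
Let \(P\) be a finite \(G\)-poset. A \emph{Burnside functor with external action} is a strictly unitary \(2\)-functor \(F\colon P\to\B\) with actions of \(G\) on \(\coprod_uF(u)\) and \(\coprod_{u\geq v}F(u,v)\). The actions must cover the action on \(P\) and commute with sources, targets and composition.
\end{df}

Such functors are objects of the \((2,1)\)-category \(\mathrm{Fun}(P,\B)^{hG}\). Put \(\two=\{1\to0\}\). A functor with external action on \(\two^r\times P\), where \(G\) acts trivially on \(\two^r\), gives an \(r\)-dimensional cube in this category. For \(r=1\) it gives a morphism. A \emph{\(G\)-cube} is a functor with external action on \(\two^I\), for a finite \(G\)-set \(I\).

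We write \(F\boxtimes F'\) for the product functor on \(P\times P'\). If \(F\) has no action, then \(F^{\boxtimes G}\) has the external action that permutes the factors.

An invariant subset of \(\coprod_uF(u)\) is \emph{closed} if it contains \(t(a)\) whenever it contains \(s(a)\). Restricting all correspondences to a closed subset, or to its complement, defines functors \(F'\) and \(F''\), with an inclusion \(F'\to F\) and a projection \(F\to F''\).

\subsection{Simplicial realization}
\begin{construction}
Define a simplicial object \(\sr_\bullet F\) of \(\B_G\) by
\[\sr_qF=\coprod_{u_0\geq\dots\geq u_q}F(u_0).\]
A map \(\theta\colon[l]\to[q]\) carries the summand of \((u_i)\) to that of \((u_{\theta(i)})\) by \(F(u_0,u_{\theta(0)})\). The union of these correspondences is a \(G\)-correspondence. Put
\[|F|_P=\colim_{\Delta^{op}}\Sph[\sr_\bullet F].\]
Let \(\two_+=\{0\leftarrow1\to*\}\). For a \(G\)-cube \(F\), extend \(F\) by the empty set to \(P=(\two_+)^I\), form \(\sr_\bullet F\) over this poset, and write \(|F|=|F|_P\).
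\end{construction}

The construction is functorial in \(F\), and an equivariant map \(f\colon P'\to P\) induces \(|f^*F|_{P'}\to|F|_P\). Nonequivariantly \(|F|\) is the total cofiber of \(\Sph[F]\), so \(\Z\wedge|F|\) is the totalization of the linearized cube. We have
\[\sr_\bullet(F\boxtimes F')=\sr_\bullet F\times\sr_\bullet F',\qquad\sr_\bullet(F^{\boxtimes G})=N\sr_\bullet F.\]
Since \(\Delta^{op}\) is sifted, Proposition~\ref{prop:mackey} gives natural equivalences
\begin{equation}\label{eq:mult}
|F\boxtimes F'|\simeq|F|\wedge|F'|,\qquad|F^{\boxtimes G}|\simeq N|F|.
\end{equation}
Let \(\delta_u\) be the cube with one point at the vertex \(u\) and empty sets elsewhere. Then \(|\delta_u|\simeq S^{|u|}\) and \(|\delta_u^{\boxtimes G}|\simeq S^{|u|\rho}\), where \(|u|=\sum_iu_i\).

\section{Equivalence of realizations}\label{sec:equiv}
The realizations of \cite{SZ} and \cite{BPS} are built from equivariant versions of the box maps of \cite{LLS20}. We assemble these maps into a single functor on \(\B_G\), which Lemma~\ref{lem:unique} then identifies.

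\subsection{The category of boxes}
Fix irreducible orthogonal representations \(W_1,W_2,\dots\), among which every isomorphism type occurs infinitely often, and put \(V_n=W_1\oplus\dots\oplus W_n\). A \emph{body} is a compact convex invariant neighborhood of \(0\) in \(V_n\). A \emph{box} is a map of bodies of the form \(v\mapsto\Lambda v+v_0\), where \(\Lambda\) is a positive scalar on each \(W_i\).

\begin{df}
An object of the topological category \(\D_n\) is a finite \(G\)-set \(X\) with bodies \(B_x\), \(x\in X\), such that \(B_{gx}=B_x\). A morphism \(X\to Y\) is a finite set of triples \((x,y,e)\), where \(e\colon B_y\to B_x\) is a box, such that:
\begin{itemize}
\item the images of boxes with the same \(x\) have disjoint interiors;
\item the set is invariant under \((x,y,e)\mapsto(gx,gy,geg^{-1})\).
\end{itemize}
Morphisms are topologized as unordered configurations and composed by composing boxes.
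\end{df}

Taking products with the unit ball of \(W_{n+1}\) defines the \emph{suspension} \(\D_n\to\D_{n+1}\). The triples of a morphism form a \(G\)-correspondence, and a path of morphisms induces an isomorphism of correspondences. This gives compatible functors \(\D_n\to\B_G\).

\begin{lemma}\label{lem:boxes}
The functor \(\colim_n\D_n\to\B_G\) is an equivalence.
\end{lemma}
\begin{proof}
It is surjective on objects. For a \(G\)-correspondence \(C\) from \(X\) to \(Y\), let \(\mathrm{Box}_n(C)\) be the space of morphisms \(X\to Y\) equipped with an identification of their correspondence with \(C\). The group \(\mathrm{Aut}(C)\) acts freely on it, and
\[\D_n(X,Y)=\coprod_{[C]}\mathrm{Box}_n(C)/\mathrm{Aut}(C).\]
It therefore suffices to show that the connectivity of \(\mathrm{Box}_n(C)\) tends to infinity (cf.\ \cite[Lemma 4.11]{SZ}).

Shrink the boxes to their centers \(e(0)\), and identify the interior of each body radially with \(V_n\). This shows that \(\mathrm{Box}_n(C)\) is weakly equivalent to the space of \(G\)-maps \(c\colon C\to V_n\) that are injective on the fibers of \(s\). That space is the complement, in a vector space, of finitely many subspaces \(\{c(a)=c(a')\}\) with \(a\neq a'\). Some \(G\)-map \(C\to\rho\) separates \(a\) from \(a'\). Hence each of these subspaces has codimension at least the number of copies of \(\rho\) in \(V_n\), which tends to infinity.
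\end{proof}

The Pontryagin--Thom collapse is a functor \(\mathrm{PT}_n\colon\D_n\to\Spc\) with \(\mathrm{PT}_n(X)=\bigvee_xB_x/\partial B_x\). A morphism acts by \(e^{-1}\) on the image of each box \(e\) and sends the rest to the basepoint.

\begin{prop}\label{prop:PT}
The functors \(S^{-V_n}\wedge\Sigma^\infty\mathrm{PT}_n\) are equivalent to the composites \(\D_n\to\B_G\xrightarrow{\Sph[-]}\Sp^G\). The equivalences are \(\Fin\)-linear and compatible with suspension.
\end{prop}
\begin{proof}
Let \(Z_+\in\Fin\) act on \(\D_n\) by \(X\mapsto Z\times X\), with \(B_{(z,x)}=B_x\). A partial map \(f\) and a morphism \(\{(x,y,e)\}\) give the morphism \(\{((z,x),(f(z),y),e)\}\). The suspensions, the functors to \(\B_G\) and the functors \(\mathrm{PT}_n\) are linear for this action. So is the natural homeomorphism between \(\mathrm{PT}_{n+1}\) of a suspension and \(\mathrm{PT}_n\wedge S^{W_{n+1}}\).

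Thus the functors in the statement form a cocone of linear functors. By Lemma~\ref{lem:boxes} they define a linear functor \(\B_G\to\Sp^G\). It takes disjoint unions to wedges and the point to \(S^{-V_n}\wedge S^{V_n}\simeq\Sph\). Apply Lemma~\ref{lem:unique}.
\end{proof}

\subsection{Spatial refinements}
Let \(\free\mathcal C\) denote Vogt's free topological category on \(\mathcal C\), so that homotopy coherent diagrams are topological functors on \(\free\mathcal C\); see \cite{Vogt} and \cite[Section 2]{Pal}. The homotopy colimit of a diagram with external action commutes with fixed points \cite[Lemma 5.6]{SZ}. Hence an equivariant functor of index categories induces a \(G\)-equivalence of homotopy colimits if it is homotopy cofinal on \(K\)-fixed subcategories for every subgroup \(K\). We call such a functor \emph{\(G\)-cofinal}.

\begin{df}
A \emph{box refinement} of \(F\), modeled on \(V=V_n\), consists of bodies \(B_x=B_{gx}\) for \(x\in\coprod_uF(u)\), and boxes
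\[e_a(\tau)\colon B_{t(a)}\to B_{s(a)},\qquad a\in F(u,v),\quad\tau\in\free P(u,v).\]
The boxes depend continuously on \(\tau\), respect identities and composition, and satisfy \(e_{ga}(g\tau)=ge_a(\tau)g^{-1}\). For fixed \(\tau\) and \(s(a)\), their images have disjoint interiors. Collapsing gives a homotopy coherent diagram \(\tilde F\) with external action.
\end{df}

After suspension, a refinement over an invariant subposet extends over \(P\). Indeed, one extends over the cubes of \(\free P\) by increasing dimension, one orbit at a time, as in \cite[Proposition 5.11]{SZ}. The stabilizer of a cube fixes it pointwise. The obstructions therefore vanish for large \(n\), by the proof of Lemma~\ref{lem:boxes} applied to that stabilizer.

In particular, given a morphism \(\eta\colon F_1\to F_0\), refinements of \(F_1\) and \(F_0\) extend stably over \(\two\times P\). The \emph{map induced by \(\eta\)} is given by
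\begin{equation}\label{eq:cylinder}
\hocolim_P\tilde F_1\to\hocolim_{\two\times P}\tilde\eta\xleftarrow{\ \simeq\ }\hocolim_P\tilde F_0,
\end{equation}
where the second arrow comes from a \(G\)-cofinal inclusion.

Next let \(\delta\) be a functor from \(P'\) to finite pointed sets, with external action. The boxes of \(\tilde F\) also refine \(F\boxtimes\delta\), and there is the usual \emph{product equivalence}
\begin{equation}\label{eq:product}
\hocolim_{P\times P'}(\tilde F\wedge\delta)\simeq\hocolim_P\tilde F\wedge\hocolim_{P'}\delta.
\end{equation}
On simplicial replacements it is induced by the diagonal of \(\Delta^{op}\).

\comparison
\begin{proof}
Let \(\mathrm{Ch}(P)\) be the category whose objects are the chains \(\sigma=(u_0\geq\dots\geq u_q)\), with a morphism \(\sigma\to\theta^*\sigma\) for each \(\theta\colon[l]\to[q]\). The first-vertex functor \(\mathrm{Ch}(P)\to P\) is homotopy cofinal for every poset. Since \(\mathrm{Ch}(P)^K=\mathrm{Ch}(P^K)\), it is \(G\)-cofinal. So we may pull \(\tilde F\) back to \(\mathrm{Ch}(P)\) without changing its homotopy colimit.

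The projection \(\mathrm{Ch}(P)\to\Delta^{op}\) is a discrete opfibration. Thus a morphism of \(\free\Delta^{op}\) with source \([q]\) has a unique lift starting at each chain of length \(q\). The union of the boxes attached to all these lifts is \(G\)-invariant. We obtain a topological functor
\[\sr_\bullet\tilde F\colon\free\Delta^{op}\to\D_n,\]
whose image in \(\B_G\) is \(\sr_\bullet F\). The same unique lifting identifies the defining formulas for \(\hocolim_{\mathrm{Ch}(P)}\tilde F\) and \(\hocolim_{\Delta^{op}}\mathrm{PT}_n(\sr_\bullet\tilde F)\). The latter is the colimit of a simplicial object of \(\Spc\). Proposition~\ref{prop:PT} now gives
\[\kappa\colon S^{-V}\wedge\Sigma^\infty\hocolim_P\tilde F\simeq\colim_{\Delta^{op}}S^{-V}\wedge\Sigma^\infty\mathrm{PT}_n(\sr_\bullet\tilde F)\simeq\colim_{\Delta^{op}}\Sph[\sr_\bullet F].\]

Compatibility with suspension is part of Proposition~\ref{prop:PT}. A map of posets induces a natural transformation of the functors \(\sr_\bullet\tilde F\) by identity boxes, so \(\kappa\) commutes with it. The simplicial object attached to \(\tilde F\wedge\delta\) is obtained by letting \(\sr_\bullet\delta\) act levelwise on \(\sr_\bullet\tilde F\). Linearity therefore gives compatibility with \eqref{eq:product}.

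Finally, \(\kappa\) carries \eqref{eq:cylinder} to \(|F_1|_P\to|\eta|_{\two\times P}\leftarrow|F_0|_P\). The functor \(\eta\) on \(\two\times P\) maps to the pullback of \(F_0\). This gives a retraction \(|\eta|_{\two\times P}\to|F_0|_P\), whose restriction to \(|F_1|_P\) is the realization of the morphism \(\eta\). Hence \(\kappa\) commutes with morphisms.
\end{proof}

\subsection{The SZ- and BPS-realizations}
Let \(F\) be a \(G\)-cube. Let \(\two^I_+\) be \(\two^I\) with one further object \(*\), which receives an arrow from every vertex except \(\vec0\). Extend \(F\) by \(F(*)=\emptyset\). Up to desuspension by \(V\), the realization of \cite{SZ} is \(\hocolim_{\two^I_+}\tilde F\), formed with round disks as bodies. Every representation is a summand of some \(V_n\), so after suspension this is a box refinement in our sense. Put
\[\|\tilde F\|=\hocolim_{\two^I_+}\tilde F\big/\hocolim_{\two^I_+\setminus\{\vec0\}}\tilde F.\]
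The subspace being collapsed is \(G\)-contractible, because \(*\) is terminal in its index poset. So the quotient map \(\Psi\) is a \(G\)-equivalence.

For \(u\neq\vec0\) and \(x\in F(u)\), the homotopy colimit has a cell \(\free\two^I(u,\vec0)\times[0,2]\times B_x\), and \(\Psi\) collapses the part over \([1,2]\). It is shown in \cite[Section 7]{Pal}, following \cite{LLS20}, that a framed equivariant neat embedding of the flow category of \(F\) determines a refinement \(\tilde F\) for which this quotient is the cell complex of \cite{BPS}. With the standard framing, its bodies are products of balls and its boxes are translations. The map \(\Psi\) is then Paliga's comparison map.

A morphism of \(G\)-cubes acts on \(\|-\|\) by the quotient of \eqref{eq:cylinder} by the corresponding diagram for \(\two^I_+\setminus\{\vec0\}\). Thus \(\Psi\) commutes with morphisms.

\begin{lemma}\label{lem:cofinal}
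For \(I\neq\emptyset\), the map \(c\colon(\two_+)^I\to\two^I_+\) that sends every element with a coordinate \(*\) to \(*\) is \(G\)-cofinal.
\end{lemma}
\begin{proof}
On \(K\)-fixed points, \(c\) is the same map for \(I/K\), so it is enough to check that each poset \(\{w\mid d\geq c(w)\}\) is contractible. View \((\two_+)^I\) as the face poset of a cube. For \(d=\vec0\) we get a vertex. For \(d=*\) we get the union \(\Gamma\) of the facets through \((*,\dots,*)\), which is contractible. For any other \(d\) we get the union of \(\Gamma\) and the face \(d\). These meet in the union of the facets of \(d\) through one vertex, which is again contractible.
\end{proof}

By this lemma and Theorem~\ref{thm:comparison}, both geometric realizations are identified with \(|F|\), naturally in morphisms of \(G\)-cubes; for \(I=\emptyset\) no lemma is needed. In both, our convention is to identify the realization of \(F\boxtimes\delta_u^{\boxtimes G}\) with a suspension by means of \eqref{eq:product}, transported along \(c\) and \(\Psi\). By Theorem~\ref{thm:comparison} this corresponds to \eqref{eq:mult}.

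\section{Tangles and norms}\label{sec:tangles}
Arc algebras and their gluing formula are due to Khovanov \cite{Kho02}, and were lifted to spectra in \cite{LLS23,LLS22}. We need a construction that is visibly invariant under symmetries of the diagram, so we give one directly in \(\B\). In this section \(G\) is a finite group of rotations of \(S^2\).

\subsection{Configurations}
\begin{df}
A \emph{configuration} consists of a closed \(1\)-manifold \(Z\subset S^2\), finitely many disjoint compact subsurfaces \(R_i\), \(i\in I\), and for each \(i\) a finite sequence of saddles and isotopies supported in the interior of \(R_i\). Its \emph{support} is \(Z\cup\bigcup_iR_i\).
\end{df}

If the \(i\)-th sequence has length \(k_i\), we get a \(1\)-manifold at each point of the grid \(\prod_i\{0,\dots,k_i\}\). Assign to that point the set of labelings of its circles by \(1\) and \(x\). Assign to each edge of the grid the relation given by the Frobenius algebra \(\Z[x]/(x^2)\), whose comultiplication is \(1\mapsto1\otimes x+x\otimes1\), \(x\mapsto x\otimes x\).

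The two composites around a square have the same matrix. Either they are relations, and are uniquely isomorphic, or the square is a ladybug, and we use the ladybug matching of \cite{LS14}. That matching depends only on an oriented neighborhood of the circle and the two saddle arcs. Three disjoint saddles are the crossing saddles of a link diagram, so the hexagon relation holds on every \(3\)-cube of the grid \cite[Proposition 6.1]{LLS17}. If one direction is an isotopy, the relation says that the matching is isotopy invariant.

It follows that the composites along all monotone paths with given endpoints are canonically identified. Indeed, order \(I\) and sort the steps of a path by adjacent transpositions. Two possible first transpositions either commute or lie in a hexagon. By induction on the number of inversions, the isomorphism to the sorted path is independent of choices. We obtain a Burnside functor on the grid, independent of the order.

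Restricting to the corners of the grid gives a cube \(\two^I\to\B\), where \(1\) denotes the start and \(0\) the end of each sequence. A link diagram \(D\) is a configuration with one saddle at each crossing, from the \(1\)-resolution to the \(0\)-resolution. Its cube \(F_D\) is the Khovanov--Burnside functor, with labels dual to those of the Khovanov cochain complex.

\begin{lemma}\label{lem:config}
The functors of configurations have the following properties.
\begin{enumerate}[(K-1)]
\item An orientation-preserving diffeomorphism between neighborhoods of the supports, carrying one configuration to another, induces an isomorphism of functors.
\item If the support is a disjoint union of two closed sets, the functor is the product of the functors of the two parts.
\item The face \(u_i=1\) (respectively \(u_i=0\)) is the functor of the configuration obtained by freezing \(R_i\) at its start (respectively its end) and forgetting that region.
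\item Two composites of these isomorphisms are equal if they match the circles in the same way at every point of the grid.
\end{enumerate}
\end{lemma}
\begin{proof}
In (K-1)--(K-3), the evident bijections of labelings respect the edge relations and the ladybug rule. In (K-2), the composite around a square with one direction in each part is a relation, so such squares impose no condition. For (K-4), an isomorphism of grid functors is determined on edges by its values on vertices, because the edges are relations. All other correspondences are composites of edges.
\end{proof}

By (K-1) and (K-4), an invariant configuration gives a \(G\)-cube, and its action is the only one extending the action on labelings. For a periodic diagram it is therefore the action used in \cite{SZ,BPS,Pal}.

\subsection{Arc algebras and modules}
Fix \(2k\) points on \(\partial\disk\). The letters \(a,b,c\) denote crossingless matchings of these points in \(\disk\), and \(\bar a\) denotes the reflection of \(a\) to the outer disk. For each \(b\), fix an annulus \(R_b\) containing \(b\), attached to its outer boundary, and \(\bar b\), attached to its inner boundary. Fix also a sequence of \(k\) saddles, interspersed with isotopies, that joins each arc to its reflection and ends with \(2k\) radial segments. A \emph{collar of depth \(r\)} is a stack of disjoint concentric annuli \(R_{b_1},\dots,R_{b_r}\), joined by radial segments.

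\begin{construction}\label{con:modules}
Let \(E\) and \(T\) be as in Theorem~\ref{thm:gluing}. Consider four families of configurations, each with collars of depth \(r\):
\begin{enumerate}[(i)]
\item \(\bar a\), surrounding a collar, surrounding \(c\);
\item \(\bar a\), surrounding a collar, surrounding \(T\);
\item \(E\), with a collar surrounding a matching \(c_g\) in each disk \(g\disk\);
\item \(E\), with a collar surrounding \(T\) in each disk \(g\disk\).
\end{enumerate}
In each family take the disjoint union of the cubes over all choices of matchings, made independently in different disks. In (iii) and (iv), \(G\) acts on the union, and we restrict the collar coordinates along the diagonal \(\two^r\to\two^{G\times r}\).

For \(r=0\) we obtain, respectively, a set \(\arc\), a cube \(M_T\), a \(G\)-cube \(Y_E\), and the \(G\)-cube \(F_{E(T)}\). An annulus frozen at its start splits the support along its core circle, and an annulus frozen at its end can be deleted. Hence, by Lemma~\ref{lem:config}, the case \(r=1\) gives morphisms
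\begin{equation}\label{eq:actions}
\arc\times\arc\to\arc,\quad\arc\times M_T\to M_T,\quad Y_E\times N\arc\to Y_E,\quad Y_E\boxtimes M_T^{\boxtimes G}\to F_{E(T)}.
\end{equation}
We define them to be empty on summands where adjacent matchings disagree.
\end{construction}

\begin{lemma}\label{lem:modules}
The morphisms \eqref{eq:actions} make \(\arc\) a nonunital algebra, \(M_T\) a left \(\arc\)-module and \(Y_E\) a right \(N\arc\)-module. They also augment the bar construction of \((Y_E,N\arc,M_T^{\boxtimes G})\) to \(F_{E(T)}\).
\end{lemma}
\begin{proof}
We supply the data listed in Section~\ref{sec:algebras}. The case \(r=2\) of each family is a square. By (K-1)--(K-3), its sides are the two ways of multiplying three factors, and we take this square as the associator.

The case \(r=3\) is a commutative \(3\)-cube. By (K-2), the face on which the middle annulus is frozen at its start is the interchange isomorphism of the product. The other five faces are the five associators of the pentagon, multiplied by an identity where appropriate. In (iii) and (iv), freezing the outermost annuli at their start separates the contents of the different disks. So the structure seen on that face is the \(G\)-fold product of the one in (i) or (ii), as required.

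By (K-4), these identifications of faces agree along common edges, and they are equivariant. The commutativity of the \(3\)-cube is therefore the pentagon identity.
\end{proof}

The linearization of \(\arc\) is Khovanov's arc ring \(H\). The labelings \(e_c\) of \(\bar cc\) in which every circle has label \(1\) are orthogonal idempotents with sum \(1\). The corresponding morphism \(\mathrm{pt}\to\arc\), and its norm, act by identity matrices on \(\arc\), \(\sr_qM_T\) and \(\sr_qY_E\). These actions are relations, and hence are isomorphic to identities. By Section~\ref{sec:algebras}, the algebra and the simplicial modules are unital. Proposition~\ref{prop:mackey} now makes \(\bH=\Sph[\arc]\) a ring spectrum, \(|M_T|\) a left \(\bH\)-module, and \(|Y_E|\) a right \(N\bH\)-module.

A \emph{state} of a tangle \(t\) is a pair \(\sigma=(u,\ell)\), where \(\ell\) labels the closed circles of the resolution \(t_u\). Let \(c(\sigma)\) be the matching formed by the arcs of \(t_u\). By (K-2), \(M_t(u)\) is the sum, over the states above \(u\), of the modules \(\arc e_{c(\sigma)}\). Write \(\sigma\to\sigma'\) if the corresponding component of an edge of \(M_t\) is nonempty. A \emph{selection} is a set of states obtained from the set of all states by repeatedly passing to a subset closed under \(\to\), or to the complement of one.

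Suppose a configuration contains \(t\) in a disk that misses its other regions. Along any edge, the state of \(t\) is either unchanged or changes along an arrow, since the outside of the disk consists of a matching and closed circles. Hence a selection defines a subquotient of the functor, compatibly with Lemma~\ref{lem:config}. From now on, \(T\) and \(E\) may carry selections in finitely many disjoint disks, chosen invariantly in the case of \(E\). Construction~\ref{con:modules} and Lemma~\ref{lem:modules} restrict to the selected states, and we keep the same notation.

\begin{df}\label{df:basic}
The \emph{basic moves} on \(T\) are the following. On \(E(T)\), each is performed in all translates of \(\disk\) at once.
\begin{enumerate}[(B-1)]
\item The inclusion of a closed subset of a selection, or the projection to its complement.
\item A planar isotopy, or a saddle away from the crossings and the disks carrying selections.
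\item For a selection consisting of one state \((u,\ell)\) of a subtangle \(t\), the isomorphisms
\[M_T\cong M_{T'}\boxtimes\delta_u,\qquad F_{E(T)}\cong F_{E(T')}\boxtimes\delta_u^{\boxtimes G}.\]
Here \(T'\) is obtained by replacing \(t\) with the matching \(c(u,\ell)\).
\end{enumerate}
\end{df}

\subsection{Proof of Theorem~\ref{thm:gluing}}
Write \(\Theta_E(M)=|Y_E|\wedge_{N\bH}NM\). This is a functor from left \(\bH\)-modules to \(\Sp^G\). It is not additive, but for any spectrum \(X\) there is a natural equivalence
\begin{equation}\label{eq:theta}
\Theta_E(M\wedge X)\simeq\Theta_E(M)\wedge NX.
\end{equation}
Compatibility with (B-3) is understood by way of \eqref{eq:theta} and \eqref{eq:mult}.

\gluing
\begin{proof}
Apply \(\Sph[\sr_\bullet-]\) to the augmented bar construction of Lemma~\ref{lem:modules}. This gives a map of simplicial \(G\)-spectra, which in degree \(q\) is
\[\gamma_q\colon\Sph[Y]\wedge_{N\bH}N\Sph[M]\to\Sph[\sr_qF_{E(T)}],\qquad Y=\sr_qY_E,\quad M=\sr_qM_T.\]
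Norms and relative smash products preserve sifted colimits, so the colimit is a map \(\Theta_E|M_T|\to|F_{E(T)}|\). It suffices to prove that each \(\gamma_q\) is an equivalence.

Let \(\Omega\) be the set of pairs consisting of a chain \(u_0\geq\dots\geq u_q\) and a selected state of \(T\) above \(u_0\). Then \(M=\coprod_{\omega\in\Omega}\arc e_{c(\omega)}\). This is the summand of the free module \(\arc\times\Omega\) cut out by the idempotent \(\varepsilon\) that sends the generator \(\omega\) to \((e_{c(\omega)},\omega)\).

The functor \(\Sph[Y]\wedge_{N\bH}N\Sph[-]\) takes \(\arc\times\Omega\) to \(\Sph[Y\times N\Omega]\). It takes \(\varepsilon\) to the map induced by the \(G\)-correspondence
\[Y\times N\Omega\to Y\times N\arc\times N\Omega\to Y\times N\Omega,\]
which multiplies the first entry of \((y,(\omega_g)_g)\) by \((e_{c(\omega_g)})_g\). Let \(Y'\subset Y\times N\Omega\) be the invariant subset on which, for every \(g\), the matching of \(y\) in \(g\disk\) is \(c(\omega_g)\). The matrix of the correspondence is the diagonal projection onto \(Y'\). It is a relation, so it is isomorphic to that projection in \(\B_G\).

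We have found two splittings of the same idempotent in \(h\Sp^G\). Hence the composite
\[\Sph[Y']\to\Sph[Y\times NM]\to\Sph[Y]\wedge_{N\bH}N\Sph[M],\]
whose first arrow sends each \(\omega_g\) to the idempotent in its summand, is an equivalence. Following it by \(\gamma_q\) gives the map induced by a \(G\)-correspondence from \(Y'\) to \(\sr_qF_{E(T)}\). By the unit law in \(H\), its matrix is that of the bijection which adjoins to \(y\) the chains and labeled closed circles of the \(\omega_g\). So this correspondence is an equivariant bijection, and \(\gamma_q\) is an equivalence.

It remains to check the basic moves. The moves (B-1) and planar isotopies act on families (ii) and (iv) for every \(r\), compatibly with faces. They therefore give maps of augmented bar constructions. So does a saddle, when treated as one more region whose coordinates are restricted along \(\two\to\two^G\). For (B-3), Lemma~\ref{lem:config} identifies the augmented bar construction of \(T\) with the product of that of \(T'\) and \(\delta_u^{\boxtimes G}\). Passing to colimits gives the required compatibilities.
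\end{proof}

\subsection{Movies of tangles}\label{sec:movies}
For an oriented tangle \(T\) with \(n_-\) negative crossings, put \(\bM(T)=S^{-n_-}\wedge|M_T|\). This is a perfect \(\bH\)-module, since it is a shifted total cofiber of summands of finite free modules. We have \(\Z\wedge\bH\simeq H\). In the absence of selections, \(C(T)=\Z\wedge\bM(T)\) is Khovanov's complex of projective \(H\)-modules for the mirror of \(T\), graded homologically.

\begin{prop}(\cite[Propositions 6.2--6.4]{LS14}; for tangles, \cite{LLS23})\label{prop:reid}
Let \(t\) be a positive kink, the two-crossing side of a Reidemeister II move, or the braid \(\sigma_1\sigma_2\sigma_1\sigma_2^{-1}\sigma_1^{-1}\sigma_2^{-1}\). There is a zigzag of moves (B-1), all quasi-isomorphisms, from the set of all states of \(t\) to a single state \((u,\ell)\). Here \(c(u,\ell)\) is the crossingless tangle isotopic to \(t\), and \(|u|=n_-(t)\). These three moves and their inverses generate all Reidemeister moves.
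\end{prop}

A birth is the inverse of (B-3) for a circle labeled \(1\), followed by an inclusion. A death is the projection to the label \(x\), followed by (B-3). Thus every movie \(\mu\) from \(T\) to \(T'\) can be written as a word in basic moves, in which only quasi-isomorphisms are inverted. A quasi-isomorphism of perfect \(\bH\)-modules is an equivalence, because these modules are bounded below. So the word defines, up to sign, a map
\[\bM(\mu)\colon\bM(T)\to\bM(T').\]

The map \(\Z\wedge\bM(\mu)\) is, up to sign, the usual map of the mirrored movie. This is clear for births, deaths and saddles. For a Reidemeister move, however it is written as a word, both maps are induced by graded homotopy equivalences in the disk of the move. Such an equivalence is unique up to sign \cite[Section 8]{BN05}.

Call a pair \((T,T')\) \emph{unlinked} if attaching the same crossings along \(\partial\disk\) makes both tangles isotopic to crossingless ones, possibly with closed circles.

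\begin{lemma}(cf.\ \cite{LLS22})\label{lem:hurewicz}
If \((T,T')\) is unlinked, then a map of \(\bH\)-modules \(\bM(T)\to\bM(T')\) is determined up to homotopy by the chain homotopy class of the induced map \(C(T)\to C(T')\) of complexes of \(H\)-modules.
\end{lemma}
\begin{proof}
Since \(\bM(T)\) is perfect, the mapping spectrum \(X=\hom_{\bH}(\bM(T),\bM(T'))\) is bounded below, and
\[\Z\wedge X\simeq\mathrm{RHom}_H(C(T),C(T')).\]
Attaching a crossing is an autoequivalence of the homotopy category of complexes, with inverse given by the opposite crossing. So the right side may be computed for two crossingless tangles. Their complexes are projective modules in degree zero. Thus \(H_*(X)\) is concentrated in degree zero, and the Hurewicz map \(\pi_0X\to H_0X\) is an isomorphism.
\end{proof}

\begin{prop}\label{prop:local}
Let \(\mu\) and \(\mu'\) be words representing the two sides of a Carter--Saito movie move, or two words representing the same Reidemeister move. Then \(\bM(\mu)\simeq\pm\bM(\mu')\).
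\end{prop}
\begin{proof}
The chain maps agree up to sign and homotopy by \cite{Kho06,BN05}. By Lemma~\ref{lem:hurewicz}, it is enough to see that the first and last frames are unlinked. We number the moves as in \cite[Section 8]{BN05}.
\begin{itemize}
\item In the Reidemeister moves and in moves 1--10, the two frames are isotopic to each other. They are isotopic to a matching with crossings attached along the boundary, and we attach the inverse crossings.
\item In moves 11, 12 and 14, which involve a birth or a death, both frames are already isotopic to crossingless tangles.
\item In move 13 (a kink followed by a saddle), the frames are two disjoint arcs and a single crossing. Attach the inverse crossing at the two ends of one of the arcs. This adds only a kink to the first frame.
\item In move 15 (a saddle passing a strand), one frame consists of three parallel strands. In the other, the middle strand passes over a cup and a cap that join the outer endpoints. Attach two crossings that carry both ends of the middle strand over the left endpoints. In both frames, all crossings can then be removed by Reidemeister II moves.
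\end{itemize}
The reversed and mirrored variants are treated in the same way.
\end{proof}

\section{Khovanov spectra of periodic links}\label{sec:periodic}
We now let \(G=\Z_m\) rotate the first factor of \(\R^3=\C\times\R\). We construct the functor using the realization \(|-|\), and then transfer it to the two geometric realizations.

\subsection{Equivariant cobordisms}
An object of \(\Link\) is an oriented invariant link disjoint from the axis, whose projection to \(\C\) is a diagram \(D\). A morphism is represented by a compact oriented smooth cobordism \(\Sigma\subset\R^3\times[0,1]\) which is invariant together with its orientation. Cobordisms are taken up to equivariant isotopy relative to the boundary. We call \(\Sigma\) \emph{free} if it misses the fixed set \(\Pi=\{0\}\times\R\times[0,1]\). Put
\[\X(D)=S^{-(n_-/m)\rho}\wedge|F_D|,\]
so that we desuspend by the permutation representation on the negative crossings. The spectra \(\X_{SZ}(D)\) and \(\X_{BPS}(D)\) are normalized in the same way.

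Free cobordisms and their isotopies are the preimages of cobordisms and isotopies in the thickened annulus \(((\C\setminus0)/G)\times\R\). We use the annular form of the theorem of Carter and Saito \cite{CS}.

\begin{prop}(\cite[Appendix]{GLW})\label{prop:CS}
Every annular cobordism is represented by a movie whose elementary moves take place in disks in the annulus. Two movies of isotopic annular cobordisms are related by Carter--Saito moves in such disks, exchanges of moves in disjoint disks, and level-preserving isotopies.
\end{prop}

Given a free cobordism \(\Sigma\), choose a movie of its quotient and write it as a word in basic moves. Perform each move in the whole preimage of its disk. By Theorem~\ref{thm:gluing}, the arrows to be inverted realize to genuine equivalences. By Proposition~\ref{prop:reid}, the suspensions arising from (B-3) match the changes in \(n_-\). We obtain a map \(\X(\Sigma)\).

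\begin{prop}\label{prop:free}
Up to \(\doteq\), the map \(\X(\Sigma)\) depends only on the isotopy class of \(\Sigma\) among free cobordisms, and it respects composition.
\end{prop}
\begin{proof}
Let \(\mu\) and \(\mu'\) be as in Proposition~\ref{prop:local}, supported in a disk in the quotient annulus. This disk lifts to a disk \(\disk\) with disjoint translates. Outside the translates, the diagram is a fixed invariant tangle \(E\). By Theorem~\ref{thm:gluing} and \eqref{eq:theta}, the two equivariant maps are, up to units, the same desuspension of \(\Theta_E\bM(\mu)\) and \(\Theta_E\bM(\mu')\).

We have \(\bM(\mu)\simeq\pm\bM(\mu')\). Applying \eqref{eq:theta} to the automorphism \(-1\) of the sphere gives
\[\Theta_E(-f)\simeq N(-1)\cdot\Theta_E(f).\]
The element \(N(-1)\in A(G)\) is a unit, since its square is \(N(1)=1\). This proves invariance under movie moves and independence of the chosen words.

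Next consider moves in two disjoint orbits of disks. Selections can be imposed in the two orbits independently, and two saddles span a square of a configuration. So the two words span a rectangular grid of commutative squares of \(G\)-cubes. The arrows to be inverted are equivalences throughout the grid, because Theorem~\ref{thm:gluing} allows \(E\) to carry selections. Hence the two maps commute, up to a reordering of suspension coordinates.

A level-preserving isotopy conjugates the elementary moves by planar isotopies, and does not change the composite, by (K-1) and (K-4). Proposition~\ref{prop:CS} now gives invariance. Composition corresponds to concatenation of words.
\end{proof}

Two further properties follow from the definition.
\begin{enumerate}[(F-1)]
\item Suppose the projections of two free cobordisms are separated by a circle around the origin. Under \eqref{eq:mult}, their union induces the smash product of their maps.
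\item The map \(\X(\Sigma)\) takes the summand in quantum grading \(j\) to the summand in grading \(j-\chi(\Sigma)\).
\end{enumerate}

\subsection{Cobordisms meeting the axis}
Use coordinates \((w,z,t)\in\C\times\R\times[0,1]\), and let \(\Sigma\) be any equivariant cobordism. A generator of \(G\) preserves the orientation of \(\Sigma\), so its fixed set consists of isolated points and whole components. A fixed component would be a closed surface in \(\Pi\), which is impossible. At an isolated fixed point, the tangent plane is invariant and has no fixed vectors, so it equals \(\C\).

Thus, near \(\Pi\), the surface is a union of graphs of invariant functions \(f_j\) from a disk in \(\C\) to \(\Pi\), with distinct values \(f_j(0)=(z_j,t_j)\). Call \(\Sigma\) \emph{flat} if these functions are constant near \(0\). We can flatten \(\Sigma\) by an equivariant isotopy, replacing \(f_j(w)\) by \(f_j(\lambda(|w|)w)\), where \(\lambda\colon[0,\infty)\to[0,1]\) vanishes near \(0\) and equals \(1\) outside a small interval. This works in compact families. Hence isotopic flat cobordisms are isotopic through flat ones.

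\begin{construction}\label{con:puncture}
Suppose that the part of \(\Sigma\) in \(\{|w|\leq\epsilon\}\) consists of the disks \(\{(z,t)=(z_j,t_j)\}\). Choose a smooth nonincreasing function \(h\colon[0,\infty)\to[0,1)\) which is constant near \(0\) and vanishes on \([\epsilon,\infty)\). Require each \(t_j\) to be a regular value smaller than \(h(0)\).

Rescaling \(t\) identifies \(\{t\geq h(|w|)\}\) equivariantly with \(\R^3\times[0,1]\). The part of \(\Sigma\) in this region becomes a free cobordism
\[\Sigma^\circ\colon D_0\sqcup U\to D_1,\]
where \(U\) is the union of the circles \(\{h(|w|)=t_j,\ z=z_j\}\).

After a small isotopy the \(t_j\) are distinct, and then the diagram of \(U\) consists of concentric circles. Let \(\beta_U\colon\Sph\to\X(U)\) be the inclusion of the labeling that gives every circle the label \(1\). Define
\[\X(\Sigma)=\X(\Sigma^\circ)\circ(\mathrm{id}\wedge\beta_U).\]
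\end{construction}

\begin{prop}\label{prop:axis}
Construction~\ref{con:puncture} defines a functor \(\X\colon\Link\to h\Sp^G/A(G)^\times\).
\end{prop}
\begin{proof}
First let \(\Gamma\colon U\to U'\) be the trace of an equivariant isotopy, away from the axis, between two such families of circles. By Proposition~\ref{prop:free} and (F-2), \(\X(\Gamma)\) is an equivalence preserving the quantum grading. The map \(\beta_U\) is the inclusion of an entire summand, the one in an extreme quantum grading, and the same is true of \(\beta_{U'}\). So \(\X(\Gamma)\) restricts to an automorphism of \(\Sph\), which gives
\begin{equation}\label{eq:beta}
\X(\Gamma)\circ\beta_U\doteq\beta_{U'}.
\end{equation}

Any two choices \((\Sigma_0,h_0)\) and \((\Sigma_1,h_1)\) for the same morphism are joined by a smooth family \((\Sigma_\tau,h_\tau)\), if we allow the \(t_j\) to coincide along the way. Indeed, choose an isotopy through flat cobordisms. Then deform \(h_0\) and \(h_1\) to a function with small support, with value close to \(1\) at the origin, and with all intermediate values regular. That function serves for the entire isotopy.

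The circles \(U_\tau\) remain disjoint, because the points \((z_j,t_j)\) remain distinct. They also stay closer to the axis than \(D_0\). Let \(\Gamma\) be their trace. The family \(\Sigma_\tau^\circ\) shows that \(\Sigma_0^\circ\) is isotopic to \(\Sigma_1^\circ\circ(\mathrm{id}_{D_0}\sqcup\Gamma)\), through free cobordisms and relative to the boundary. By Proposition~\ref{prop:free}, (F-1) and \eqref{eq:beta}, the two choices give the same map up to a unit.

For composition, place \(\Sigma_1\) over \([0,1]\) and \(\Sigma_2\) over \([1,2]\). Choose their functions so that \(h_1\) is constant on some interval \([0,\epsilon']\) and \(h_2\) is supported in \([0,\epsilon']\). For the composite, choose a function \(h<1+h_2\) that equals \(h_1\) on \([\epsilon',\infty)\) and is \(C^1\)-close to \(1+h_2\) near the levels of the fixed points of \(\Sigma_2\).

Cut \(\{t\geq h(|w|)\}\) along \(\{t=1+h_2(|w|)\}\). The upper piece of the surface is \(\Sigma_2^\circ\). The lower piece consists of \(\Sigma_1^\circ\), which lies in \(\{|w|>\epsilon'\}\), and thin annuli in \(\{|w|<\epsilon'\}\). These annuli form the trace of an isotopy ending at \(U_2\). By (F-1) and \eqref{eq:beta},
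\[\X(\Sigma_2\circ\Sigma_1)\doteq\X(\Sigma_2^\circ)\circ(\X(\Sigma_1^\circ)\wedge\mathrm{id})\circ(\mathrm{id}\wedge\beta_{U_1}\wedge\beta_{U_2})\doteq\X(\Sigma_2)\circ\X(\Sigma_1).\]
Identity cobordisms are free and induce identity maps.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{proof}
The map \(\X(\Sigma)\) is a composite of realizations of morphisms of \(G\)-cubes, relabelings of crossings, product equivalences, and inverses of those maps that are equivalences. This includes \(\mathrm{id}\wedge\beta_U\), which is the inclusion of a closed subset. Define \(\X_{SZ}(\Sigma)\) and \(\X_{BPS}(\Sigma)\) by the same composite, using the geometric maps of Section~\ref{sec:equiv}.

By Theorem~\ref{thm:comparison} and Lemma~\ref{lem:cofinal}, the equivalence \(\kappa\colon\X_{SZ}(D)\to\X(D)\) commutes with every factor of the composite. So does \(\Psi\colon\X_{SZ}(D)\to\X_{BPS}(D)\), by its construction. If the two spectra are built from different refinements, we precede \(\Psi\) by the map \eqref{eq:cylinder} of the identity morphism, which also commutes with \(\kappa\). Proposition~\ref{prop:axis} now shows that \(\X_{SZ}\) and \(\X_{BPS}\) are functors, and that \(\Psi\) is a natural isomorphism.

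Finally, forget the action. Then \(\Sigma\) is isotopic to the births of the circles of \(U\), followed by \(\Sigma^\circ\). Each equivariant elementary move is a composite of \(m\) ordinary moves in disjoint disks. By Section~\ref{sec:movies}, the map on homology is, up to sign, the Khovanov map of the mirrored cobordism. Dually, the map on cohomology is that of \(\Sigma\) read backwards.
\end{proof}

\begin{example}\label{ex:tori}
A birth centered on the axis induces the unit correspondence. For a death centered on the axis, \(\Sigma^\circ\) has a crossingless movie. The resulting \(G\)-correspondence has the matrix of the counit, so it is the counit relation. Hence any equivariant crossingless movie of births, deaths and free orbits of saddles induces the map of its composite \(G\)-correspondence.

Let \(m=2\), and consider two standard tori in \(\C\times\{0\}\times[0,1]\).
\begin{itemize}
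\item The first is a torus of revolution about the axis. Its middle frame consists of two concentric circles.
\item For the second, create a circle around the axis, split off two circles by a symmetric pair of saddles, and cap off the central circle. Then run this movie backwards.
\end{itemize}
In both cases the composite correspondence is the set \(\{1\otimes x,\ x\otimes1\}\) of labelings of the middle frame. The action on this set is trivial for the first torus and free for the second. The tori therefore induce \(2\) and \([G]\) in \(A(G)\). These do not differ by a unit, since they have \(2\) and \(0\) fixed points. Yet the tori are isotopic nonequivariantly, and both induce multiplication by \(\pm2\) on the underlying sphere and on Borel cohomology.
\end{example}

By \cite[Theorem 8.3]{BPS}, the Borel cohomology of \(\X_{BPS}(D)\) is the equivariant Khovanov homology of \cite{Pol}. Thus Theorem~\ref{thm:main} gives cobordism maps on this theory, as \cite{Jaf} does, and these maps also respect cohomology operations.

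\begin{corollary}
For a prime \(p\), the assignment \(D\mapsto\widetilde H^*_G(\X_{BPS}(D);\mathbb F_p)\) is a contravariant functor on \(\Link\) up to sign. Its maps are \(H^*(BG;\mathbb F_p)\)-linear and commute with the Steenrod operations. For every subgroup \(K\subseteq G\), the geometric \(K\)-fixed points of \(\X_{BPS}\) form a functor from \(\Link\) to the stable homotopy category, up to sign. The same statements hold for \(\X_{SZ}\), and \(\Psi\) identifies the resulting functors.
\end{corollary}
\begin{proof}
The ring \(A(G)\) acts on Borel cohomology through \(A(G)\to H^0(BG;\Z)=\Z\). It acts on geometric \(K\)-fixed points through the homomorphism \(A(G)\to\Z\) that counts \(K\)-fixed points. Both homomorphisms take units to \(\pm1\). The remaining claims hold for any map of genuine \(G\)-spectra, so the corollary follows from Theorem~\ref{thm:main}.
\end{proof}

\end{document}
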